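\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{examples}[thm]{Examples}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hi}{\mathsf{H}_\infty}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\x}{{\tt x}}

\title[Points at infinity of polynomial images of semialgebraic sets]{On the set of points at infinity of a\\ polynomial image of a semialgebraic set}
\author{Claude}
\date{Autonomous unpublished manuscript}

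\begin{document}

\begin{abstract}
Fernando and Ueno proved that a polynomial image of $\R^n$ has a connected set of points at infinity. We extend this result to all semialgebraic sources and all regular maps: the number of connected components at infinity of $f(A)$ is bounded in terms of the set $A$ and the denominator of $f$ alone, whatever the degrees of the numerators. In fixed dimension the bound is polynomial. We find the optimal bound for polynomial images of convex sets and of sets with normal crossings at infinity, and for regular images of $\R^2$. For exponential polynomial maps, and more generally for representative maps on connected Lie groups, the optimal bound is two, and we determine the groups for which it is attained.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Identify $\R^m$ with the complement in $\R\PP^m$ of the hyperplane $\Hi:=\{x_0=0\}$. The \emph{set of points at infinity} of an arbitrary set $S\subset\R^m$ is the compact set $S_\infty:=\cl_{\R\PP^m}(S)\cap\Hi$. We write $b_0(S_\infty)$ for its number of connected components, which is zero exactly when $S$ is bounded. Let $A\subset\R^n$. We call a map $f:A\to\R^m$ \emph{polynomial} if its components lie in $\R[\x]:=\R[\x_1,\ldots,\x_n]$. We call it \emph{regular with denominator $q$} if $q\in\R[\x]$ has no zero in $A$ and the components of $f$ lie in $\R[\x,1/q]$. Thus, arbitrary powers of $q$ are allowed.

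The search for obstructions to being a polynomial image of $\R^n$ goes back to Fernando and Gamboa \cite{fg}, and the $1$-dimensional images were classified in \cite{fe}. Fernando and Ueno \cite[Thm.~1.1]{fu} found an obstruction at infinity: \emph{$f(\R^n)_\infty$ is non-empty and connected for every non-constant polynomial map $f$}. They extended this to a class of regular maps that they called quasi-polynomial \cite[Thm.~3.3]{fu}. They also showed that a regular image of $\R^2$ may have any finite number of points at infinity \cite[Prop.~4.3]{fu}. Their proof of connectedness reduces to $n=2$ by polynomial interpolation. It then uses, following Jelonek \cite{j}, that the curve at infinity of a compactification of $\C^2$ is a tree. Both steps depend on the source being an affine space.

For other sources, or for general regular maps, the usual estimates of real algebraic geometry give bounds for $b_0(f(A)_\infty)$ that grow with the degree of $f$. We show that this growth never takes place.

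\subsection{Main results}
A semialgebraic set is \emph{described} by $p_1,\ldots,p_s$ if it is a boolean combination of sign conditions on these polynomials.

\begin{thm}\label{main1}
For each $n\geq1$ there exists a polynomial $\mathsf{P}_n$ in two variables with the following property. Let $A\subset\R^n$ be a semialgebraic set described by $s$ polynomials of degree $\leq\delta$. Let $f:A\to\R^m$ be a polynomial map, or a regular map with a denominator of degree $\leq\delta$. Then
$$
b_0(f(A)_\infty)\leq\mathsf{P}_n(s,\delta).
$$
\end{thm}

The bound involves neither $m$ nor the numerators of $f$. In particular,
$$
c(A):=\sup\{b_0(f(A)_\infty):\ m\geq1,\ f:A\to\R^m\text{ polynomial}\}
$$
is finite for every semialgebraic set $A$. The theorem of Fernando and Ueno says that $c(\R^n)=1$. The number $c(A)$ is not controlled by the topology of $A$ and $A_\infty$ (Remark \ref{graph}), but we can compute it in two large families.

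We say that a semialgebraic set $A\subset\R^n$ has \emph{normal crossings at infinity} if each $p\in A_\infty$ lies on a Nash submanifold $M\subset\R\PP^n$, transverse to $\Hi$, with Nash coordinates $(u_1,\ldots,u_{e-1},t)$ centered at $p$ such that, near $p$,
\begin{itemize}
\item $M\cap\Hi=\{t=0\}$ and
\item $\cl_{\R\PP^n}(A)$ is a union of closed coordinate orthants of $M$.
\end{itemize}
This holds for $\R^n$ and for the solution set of a generic system of polynomial equations and non-strict inequalities.

\begin{thm}\label{main2}
\emph{(i)} If $A\subset\R^n$ is an unbounded convex set, semialgebraic or not, then $c(A)=1$.

\emph{(ii)} If $A\subset\R^n$ has normal crossings at infinity, then $c(A)=b_0(A_\infty)$.
\end{thm}

For regular maps on the plane we also obtain the optimal bound.

\begin{thm}\label{main3}
Let $f:\R^2\to\R^m$ be a regular map with denominator $q$. Then
$$
b_0(f(\R^2)_\infty)\leq\max\{1,\tfrac12\deg(q)\},
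$$
and this bound is attained for every even value of $\deg(q)$.
\end{thm}

For general $n$ we do not determine the best degree of $\mathsf{P}_n$ in $\delta$. It is at least $n-1$ by Example \ref{lower}; see Question \ref{quest}.

Our last result leaves semialgebraic geometry. Let $G$ be a connected Lie group. A map $f:G\to\R^m$ is \emph{representative} if
$$
f(g)=\pi\varrho(g)v,
$$
where $\varrho:G\to\GL(V)$ is a continuous finite dimensional real representation, $v\in V$ and $\pi:V\to\R^m$ is linear. For $G=\R^n$ these are the maps whose components are real exponential polynomials. We take $\dim V$ minimal and call the closure $L$ of $\varrho(G)$ in $\GL(V)$ the \emph{group of $f$}. A closed connected subgroup $L\subset\GL(V)$ is \emph{exceptional} if $L=K\times\exp(\R X)$, where $K$ is compact, $X$ has an eigenvalue with non-zero real part, and $\|e^{tX}\|\to\infty$ both for $t\to+\infty$ and for $t\to-\infty$.

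\begin{thm}\label{main4}
Let $f:G\to\R^m$ be a representative map on a connected Lie group. Then $b_0(f(G)_\infty)\leq2$, and $b_0(f(G)_\infty)\leq1$ unless the group of $f$ is exceptional. Conversely, every exceptional group $L\subset\End(V)$ satisfies $b_0(L_\infty)=2$.
\end{thm}

The group of a polynomial map on $\R^n$ is unipotent, hence not exceptional, so this statement also contains \cite[Thm.~1.1]{fu}. Nor does the exceptional case occur if $G$ is semisimple. It does occur for $t\mapsto(t,e^t)$.

\subsection{Strategy of the proofs and structure of the article}
A partition of $S_\infty$ into closed sets assigns a \emph{color} to each point of $S$ of large norm. We count the colors by moving points without changing their color. The tools are the following:
\begin{itemize}
\item A \emph{majority argument}, which shows that a path of bounded complexity takes only one color at its points of large norm.
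\item The \emph{maximum principle on annuli}, which pushes a point to one of the two ends of a long interval.
\item The \emph{complex cells} of Binyamini and Novikov \cite{bn}, which cover a semialgebraic set by towers of annuli.
\end{itemize}
Limits of rescaled polynomial curves were used by Jelonek and Laso\'n \cite{jl} to study the non-properness set of a polynomial map, and the first tool is in the same spirit. The idea that finitely many divisors at infinity control all polynomials on a semialgebraic set appears in the work of Plaumann and Scheiderer \cite{ps} on bounded polynomials.

These tools are presented in Section \ref{s2}. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{s3}. Section \ref{s4} contains the lower bounds and the proof of Theorem \ref{main3}, which refines the argument of \cite{fu}. Theorem \ref{main4} is proved in Section \ref{s5}.

\section{Preliminaries}\label{s2}

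For $y\in\R^m\setminus\{0\}$ we write $[y]:=(0:y)\in\Hi$. For $W\subset\C^n$ we write $W_+:=W\cap(0,\infty)^n$.

\subsection{Algebraic functions}\label{alg}
A holomorphic function $g$ on a connected open set $W\subset\C^n$ is \emph{algebraic of degree $\leq d$} if $P(z,g(z))\equiv0$ for some non-zero polynomial $P(z,w)$ of degree $\leq d$. A map is algebraic of degree $\leq d$ if its components are. Rational operations and compositions preserve algebraicity. We need two further remarks.

First, \emph{the restriction of $g$ to an affinely parametrized line $p+tv$ again has degree $\leq d$}. Indeed, $P(p'+tv,w)$ is a non-zero polynomial in $(t,w)$ for generic $p'$. Divide it by its norm and pass to a limit as $p'\to p$.

Second, \emph{an algebraic function of degree $\leq d$ on a punctured disc has at worst a pole of order $d$}. Indeed, if $c(z)$ is the leading coefficient of $P$ with respect to $w$, then $cg$ is bounded near the puncture.

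The next lemma is a qualitative form of the Bernstein inequality for algebraic functions \cite{ry}. We include a short proof.

\begin{lem}\label{normal}
Let $W\subset\C$ be a connected open set and $I\subset W$ a compact segment of positive length. The algebraic functions $g$ of degree $\leq d$ on $W$ with $|g|\leq1$ on $I$ are uniformly bounded on each compact subset of $W$.
\end{lem}
\begin{proof}
It suffices to show that each sequence $g_k$ of such functions has a locally bounded subsequence. Choose equations $P_k$ of norm one. We may assume $P_k\to P\neq0$. Let $c(z)$ be the leading coefficient of $P$ with respect to $w$.

Given $p\in W$, take a connected compact set $K\subset W\setminus\{c=0\}$ that contains a point of $I$ and a small circle around $p$. For $M>1$ large, $P$ has no zero on $K\times\{|w|=M\}$, and the same holds for $P_k$ if $k$ is large. Then $|g_k|\neq M$ on $K$, so $|g_k|<M$ on $K$ by connectedness. By the maximum principle $|g_k|<M$ inside the circle.
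\end{proof}

\subsection{Colorings}\label{col}
A \emph{coloring} of $S\subset\R^m$ consists of a partition $S_\infty=T_1\sqcup\cdots\sqcup T_r$ into non-empty closed sets, together with pairwise disjoint open neighborhoods $U_i$ of $T_i$ in $\R\PP^m$. The points of $U_i$ \emph{have color $i$}. By compactness there is $R_0>0$ such that every point of $S$ of norm $\geq R_0$ has a color. Each color is taken at points of $S$ of arbitrarily large norm.

If $b_0(S_\infty)\geq r\geq 1$, then $S$ has a coloring with $r$ colors. Thus, to bound $b_0(S_\infty)$ it is enough to bound the number of colors of an arbitrary coloring. Throughout this section $S$ is a set with a fixed coloring.

\begin{lem}\label{dir}
Let $M$ be a connected real analytic manifold and $a:M\to\R^m$ an analytic map that is not identically zero. Assume $[a(x)]\in S_\infty$ whenever $a(x)\neq0$. Then all these points have the same color.
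\end{lem}
\begin{proof}
Suppose first that $M$ is an interval. Near a zero $x_0$ write $a(x)=(x-x_0)^kb(x)$ with $b(x_0)\neq0$. This shows that $[a]$ extends to a continuous map $M\to S_\infty$, whose image lies in a single $T_i$. In general, restriction to segments shows that $[a]$ takes only one color on each coordinate ball. As $\{a\neq0\}$ is dense, two balls that meet yield the same color.
\end{proof}

For an analytic path $g:[0,1]\to\R^m$ let $\|g\|$ be its sup norm. For $J:=[a,b]\subset[0,1]$ with $a<b$ put $g_J(u):=g(a+(b-a)u)$. A family $\mathcal G$ of analytic paths is \emph{admissible} if:
\begin{itemize}
\item[(a)] $g_J\in\mathcal G$ for all $g\in\mathcal G$ and all $J$, and
\item[(b)] each sequence of non-zero $g_k\in\mathcal G$ has a subsequence along which $g_k/\|g_k\|$ converges uniformly to an analytic path on $[0,1]$.
\end{itemize}

\begin{examples}\label{adm}
(i) Let $\mathcal A_d$ be the family of paths that extend to algebraic maps of degree $\leq d$ on $\{z\in\C:\operatorname{dist}(z,[0,1])<\frac12\}$. Condition (a) is clear, and (b) follows from Lemma \ref{normal} and Montel's theorem. This family contains all polynomial paths of degree $\leq d$.

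(ii) Let $\mathcal E_{d,N}$ be the family of paths that satisfy an equation $g^{(d)}=\sum_{j<d}a_jg^{(j)}$ with constants $a_j\in[-N,N]$. Passing to $g_J$ multiplies $a_j$ by $(b-a)^{d-j}\leq1$, which gives (a). For (b), divide $g_k$ by the norm of $(g_k(0),\ldots,g_k^{(d-1)}(0))$. Along a subsequence the coefficients and the initial values converge, so the paths converge uniformly to a non-zero solution of the limit equation.
\end{examples}

A path may return several times to a bounded region. The next lemma shows that it cannot use these returns to change color.

\begin{lem}\label{key}
Let $\mathcal G$ be an admissible family. There exists $R\geq R_0$ such that, for each $g\in\mathcal G$ with image in $S$, all points of $g([0,1])$ of norm $\geq R$ have the same color.
\end{lem}
\begin{proof}
{\bf Step 1.} \emph{There exists $R\geq R_0$ such that, if $g\in\mathcal G$ has image in $S$ and $\|g\|\geq R$, then $g^{-1}(U_i)$ has measure $>\frac12$ for some $i$.}

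Otherwise there are counterexamples $g_k$ with $\|g_k\|\to\infty$. We may assume that $g_k/\|g_k\|$ converges to an analytic path $h$. As $\|h\|=1$, it has finitely many zeros. If $h(u)\neq0$, then $g_k(u)\to[h(u)]$ in $\R\PP^m$, so $[h(u)]\in S_\infty$. By Lemma \ref{dir} these limits have a common color $i$. By dominated convergence the measure of $g_k^{-1}(U_i)$ tends to $1$, a contradiction.

The index $i$ in Step 1 is unique, and we denote it by $\chi(g)$.

{\bf Step 2.} \emph{If $\|g(x)\|\geq R$, then $g(x)$ has color $\chi(g)$.}

For $0<s\leq1$ let $J_s:=[x-sx,x+s(1-x)]$. As $x\in J_s$, we have $\|g_{J_s}\|\geq R$, so $\chi(g_{J_s})$ is defined. The proportion of $J_s$ occupied by $g^{-1}(U_i)$ is continuous in $s$. Hence $\chi(g_{J_s})$ is locally constant, and therefore constant. It equals the color of $g(x)$ for small $s$ and it equals $\chi(g)$ for $s=1$.
\end{proof}

\subsection{Moving points along annuli}
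For a holomorphic map $g$ on an annulus centered at $0$ put $M_g(s):=\max_{|z|=s}\|g(z)\|$. By the maximum principle, for each positive point $x$ of the annulus,
\begin{equation}\label{max}
M_g(s)\geq\|g(x)\|\ \text{ for all }s\geq x\qquad\text{or}\qquad M_g(s)\geq\|g(x)\|\ \text{ for all }s\leq x.
\end{equation}
The first alternative holds if $g$ extends holomorphically to the whole disc.

\begin{lem}\label{annulus}
Fix $d$ and let $R$ be given by Lemma \ref{key} for $\mathcal A_d$. There exists $C\geq1$ with the following property. Let $x,e>0$, $a:=\min\{x,e\}$ and $b:=\max\{x,e\}$. Let $g$ be an algebraic map of degree $\leq d$ on $W:=\{\frac a2<|z|<2b\}$ with $g(W_+)\subset S$. Assume
$$
M_g(s)\geq\|g(x)\|>CR\quad\text{for all }s\in[a,b].
$$
Then there is $y\in[e,\frac32e]$ such that $\|g(y)\|\geq\|g(x)\|/C$ and $g(y)$ has the color of $g(x)$.
\end{lem}
\begin{proof}
For $s\in[a,b]$ put $I_s:=[s,\frac32s]$. Lemma \ref{normal}, applied to $z\mapsto g(sz)$ on $\{\frac12<|z|<2\}$, gives a constant $C$ depending only on $d$ and $m$ such that $M_g(s)\leq C\max_{I_s}\|g\|$. Thus $\|g\|>R$ at some interior point of $I_s$.

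The path $u\mapsto g(s+su/2)$ belongs to $\mathcal A_d$. By Lemma \ref{key} the points of $g(I_s)$ of norm $>R$ have a common color $\chi(s)$. An interior point of $I_s$ lies in $I_{s'}$ for $s'$ close to $s$, so $\chi$ is constant on $[a,b]$. Now $\chi(x)$ is the color of $g(x)$, and we take for $y$ a point of $I_e$ at which $\|g\|$ is maximal.
\end{proof}

We apply this to products. Let $W:=W_1\times\cdots\times W_\ell$ and $Q:=Q_1\times\cdots\times Q_\ell$, where each pair $(W_j,Q_j)$ is one of
\begin{equation}\label{factors}
\big(\{0<|w|<2\},\,(0,\tfrac32]\big),\qquad\big(\{\tfrac12<|w|<2\},\,[1,\tfrac32]\big).
\end{equation}
Let $g:W\to\C^m$ be algebraic with $g(W_+)\subset S$. If $W_j$ is the punctured disc, the Laurent expansion of $g$ in $w_j$ has finitely many negative powers by \ref{alg}. We call $j$ \emph{polar} if there is at least one. In that case let $a_j\not\equiv0$ be the coefficient of the lowest power, which is a holomorphic map of the remaining variables $w'$.

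If $w'$ is positive and $a_j(w')\neq0$, then $g(w)\to[a_j(w')]$ as $w_j\to0^+$. By Lemma \ref{dir} these limits have a common color $\chi_j$.

\begin{lem}\label{product}
Every point of $g(Q)$ of sufficiently large norm has color $\chi_j$ for some polar index $j$.
\end{lem}
\begin{proof}
By \ref{alg} a single constant $C$ in Lemma \ref{annulus} serves for the restrictions of $g$ to all coordinate lines. Let $w\in Q$ satisfy
$$
\|g(w)\|>(2C)^\ell\max\Big\{R,\max_{[1,3/2]^\ell}\|g\|\Big\}.
$$
For $j=1,\ldots,\ell$ in turn we try to move $w_j$ into $[1,\frac32]$, keeping the color of $g(w)$ and dividing its norm by at most $2C$.

There is nothing to do if $w_j\geq1$, so assume $w_j<1$. If $j$ is polar, we first perturb the other coordinates so that $a_j(w')\neq0$. We can do this inside $Q$, with the coordinates already treated staying in $[1,\frac32]$, without changing the color and losing at most a factor $2$ in norm. Now apply \eqref{max} to $g$ as a function of $w_j$.

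If the first alternative holds, Lemma \ref{annulus} with $e=1$ performs the move. If it fails, then $j$ is polar and the second alternative holds. Lemma \ref{annulus} with $e\to0$ then gives points of the color of $g(w)$ that converge to $[a_j(w')]$. Hence this color is $\chi_j$, and we are done.

The moves cannot all be performed, because of the size of $\|g(w)\|$.
\end{proof}

\subsection{Complex cells}\label{cells}
A \emph{cell} of length $\ell$ and its \emph{extension} are sets of the form
\begin{align*}
\Cc&:=\{z\in\C^\ell:\ |\alpha_j|<|z_j|<|\beta_j|,\ j=1,\ldots,\ell\},\\
\Cc'&:=\{z\in\C^\ell:\ \tfrac12|\alpha_j|<|z_j|<2|\beta_j|,\ j=1,\ldots,\ell\}.
\end{align*}
Here $\alpha_j,\beta_j$ are algebraic functions of $z_1,\ldots,z_{j-1}$ on the set $\Cc'_{j-1}\subset\C^{j-1}$ defined by the first $j-1$ conditions of $\Cc'$. We require that on this set
\begin{itemize}
\item $|\alpha_j|<|\beta_j|$, and $\alpha_j$ vanishes either identically or nowhere,
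\item $\alpha_j\geq0$ and $\beta_j>0$ at the positive points.
\end{itemize}
The sets $\Cc'$ and $\Cc'_+$ are connected. We use the following case of the Cellular Parametrization Theorem \cite[Thm.~8]{bn}.

\begin{thm}[Binyamini--Novikov]\label{cpt}
Let $F_1,\ldots,F_k$ be real polynomials of degree $\leq D$ in $n$ variables. There exist cells $\Cc^1,\ldots,\Cc^N$ of length $\leq n$ and algebraic maps $\phi_i:(\Cc^i)'\to\C^n$, real at the positive points, such that:
\begin{itemize}
\item[(i)] the sets $\phi_i(\Cc^i_+)$ cover $(0,2)^n$,
\item[(ii)] each $F_j\circ\phi_i$ vanishes either identically or nowhere on $(\Cc^i)'$,
\item[(iii)] $N$ is bounded by a polynomial in $k$ and $D$ that depends only on $n$.
\end{itemize}
\end{thm}

This is the real algebraic version of the cited theorem for a polydisc, with the extension parameter fixed so small that the extensions contain ours. The cells of \cite{bn} may also have points and discs as fibers. We have deleted the coordinates of the former and punctured the latter, which does not change the images of the positive parts.

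\section{Number of components at infinity of a polynomial image}\label{s3}

\subsection{Proof of Theorem \ref{main1}}
The main point is that a cell carries a number of colors bounded only in terms of its length.

\begin{prop}\label{onecell}
Let $S\subset\R^m$ be a set with a coloring, $\Cc$ a cell of length $\ell$ and $g:\Cc'\to\C^m$ an algebraic map with $g(\Cc'_+)\subset S$. Then the points of $g(\Cc_+)$ of sufficiently large norm take at most $\ell2^\ell$ colors.
\end{prop}
\begin{proof}
{\bf Step 1.} \emph{Corners.} A \emph{corner} is a choice $\rho:=(\rho_1,\ldots,\rho_\ell)$ with $\rho_j\in\{\alpha_j,\beta_j\}$ and $\rho_j\not\equiv0$. There are at most $2^\ell$ corners. Let $(W_j,Q_j)$ be the first pair in \eqref{factors} if $\alpha_j\equiv0$, and the second pair otherwise. For $0\leq k\leq\ell$ define
$$
\Phi^\rho_k:\Cc'_k\times W_{k+1}\times\cdots\times W_\ell\to\Cc',\quad(z_1,\ldots,z_k,w_{k+1},\ldots,w_\ell)\mapsto(z_1,\ldots,z_\ell)
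$$
by the recursive formula $z_j:=w_j\,\rho_j(z_1,\ldots,z_{j-1})$ for $j>k$. It takes values in $\Cc'$ because $|\alpha_j|<|\beta_j|$. It is algebraic, it sends positive points to positive points, and it depends only on $\rho_{k+1},\ldots,\rho_\ell$. The map $\Phi^\rho_\ell$ is the identity.

Let $d$ bound the degrees of the finitely many maps $g\circ\Phi^\rho_k$, and take $C$ and $R$ as in Lemma \ref{annulus}.

{\bf Step 2.} \emph{Let $z\in\Cc_+$ satisfy $\|g(z)\|>C^\ell R$. For each $k$ there exist a corner $\rho$ and $w_j\in Q_j$ for $j>k$ such that
$$
(g\circ\Phi^\rho_k)(z_1,\ldots,z_k,w_{k+1},\ldots,w_\ell)
$$
has the color of $g(z)$ and norm $\geq C^{k-\ell}\|g(z)\|$.}

This is trivial for $k=\ell$. Assume it for some $k\geq1$, and let $a$ and $b$ be the values of $\alpha_k$ and $\beta_k$ at $(z_1,\ldots,z_{k-1})$. If $\alpha_k\equiv0$, take $\rho_k:=\beta_k$ and $w_k:=z_k/b\in(0,1)$.

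Otherwise, regard $g\circ\Phi^\rho_k$ as a function of its $k$th variable alone. It is algebraic of degree $\leq d$ on the annulus of radii $\frac a2$ and $2b$, it maps positive points into $S$, and $a<z_k<b$. By \eqref{max}, Lemma \ref{annulus} applies with $x=z_k$ and with $e=a$ or $e=b$. Let $y\in[e,\frac32e]$ be the resulting point. Take $\rho_k:=\alpha_k$ or $\rho_k:=\beta_k$ accordingly, and $w_k:=y/e$. This proves the claim for $k-1$.

{\bf Step 3.} \emph{Conclusion.} By Step 2 with $k=0$, each point of $g(\Cc_+)$ of large norm has the color of a point of large norm of one of the sets $(g\circ\Phi^\rho_0)(Q)$. By Lemma \ref{product} each corner contributes at most $\ell$ colors.
\end{proof}

The degree of $g$ affects how large the norm has to be, but not the number of colors.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $p_1,\ldots,p_s$ describe $A$ and let $p_0$ be the denominator of $f$, with $p_0:=1$ if $f$ is polynomial. Fix a coloring of $S:=f(A)$. The images of $(0,2)^n$ under the $2^n$ maps
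$$
\tau(u):=\Big(\pm\Big(\frac1{u_1}-1\Big),\ldots,\pm\Big(\frac1{u_n}-1\Big)\Big)
$$
cover $\R^n$. Fix one of these maps. Apply Theorem \ref{cpt} to the coordinates $u_1,\ldots,u_n$ and to the polynomials
$$
\widehat p_j:=(u_1\cdots u_n)^\delta\,(p_j\circ\tau),\quad j=0,\ldots,s,
$$
which have degree $\leq n\delta$. Keep only those pairs $(\Cc,\phi)$ for which $\phi(\Cc_+)$ meets $(0,2)^n\cap\tau^{-1}(A)$.

For such a pair the functions $u_i\circ\phi$ and $\widehat p_0\circ\phi$ are not identically zero, so they vanish nowhere on $\Cc'$. Hence $g:=f\circ\tau\circ\phi$ is an algebraic map on $\Cc'$. As $\Cc'_+$ is connected, the functions $u_i\circ\phi$ are positive on it, and each $p_j\circ\tau\circ\phi$ has constant sign on it. Therefore $\tau(\phi(\Cc'_+))\subset A$, and $g(\Cc'_+)\subset S$.

Thus $S$ is the union of at most $2^nN$ sets $g(\Cc_+)$ to which Proposition \ref{onecell} applies, where $N$ is bounded by a polynomial in $s$ and $\delta$ depending only on $n$. Each color is taken at points of arbitrarily large norm of one of these sets. So there are at most $n4^nN$ colors.
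\end{proof}

\subsection{Proof of Theorem \ref{main2}}
The inclusion $A\hookrightarrow\R^n$ shows that $c(A)\geq b_0(A_\infty)$. For the upper bounds let $f:A\to\R^m$ be a polynomial map of degree $\leq d$, where $d\geq1$, and fix a coloring of $S:=f(A)$.

\begin{proof}[Proof of Theorem \ref{main2}(i)]
Any two points of $S$ lie on the image of a segment of $A$, which is a path of $\mathcal A_d$ contained in $S$. By Lemma \ref{key} all points of $S$ of norm $\geq R$ have the same color.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(ii)]
Replacing $A$ with its closure in $\R^n$ does not change $S_\infty$, so assume that $A$ is closed. For $p\in A_\infty$ let $\chi(p)$ be the set of colors of those points of $S_\infty$ that are limits of $f(x_k)$ with $x_k\in A$ and $x_k\to p$. By compactness every color belongs to some $\chi(p)$. It suffices to prove: \emph{$\chi(p)$ has at most one element and is locally constant in $p$.}

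Take coordinates $(u,t)$ at $p$ as in the definition. By transversality $f=t^{-d}F(u,t)$ on $M$, where $F$ is a Nash map. After rescaling we may assume that $F$ extends to an algebraic map on the polydisc of radius $2$, and that the description by orthants holds on $(-2,2)^e$. If $f$ has no pole along $t=0$, then it is bounded near $p$ and $\chi$ is empty near $p$.

Otherwise let $a(u)\not\equiv0$ be the coefficient of the lowest power of $t$. Let $O$ be one of the orthants that form the closure of $A$, and let $O^*$ be the relative interior of its face $\{t=0\}$. After changing signs, apply Lemma \ref{product} with all factors punctured. Only the last index is polar. So the values of large norm of $f$ on $O\cap A$ near $p$ have the common color $\chi_O$ of the points $[a(u)]$ with $u\in O^*$ and $a(u)\neq0$. On the boundary of $O$ this follows by continuity.

The color $\chi_O$ does not depend on $O$. Indeed, given two such orthants $O_1,O_2$, choose $v\in O_1^*$ with $a(v)\neq0$. Put $e_i:=2$ if $u_i$ has the same sign on $O_1^*$ and $O_2^*$, and $e_i:=1$ otherwise. The arc $\gamma(s):=(v_is^{e_i})_i$ lies in $O_1^*$ for $0<s\leq1$ and in $O_2^*$ for $-1\leq s<0$. Lemma \ref{dir} applied to $a\circ\gamma$ gives $\chi_{O_1}=\chi_{O_2}$.

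Finally, $\{a\neq0\}$ is dense in each $O^*$, so $f$ is unbounded near every point $p'\in A_\infty$ close to $p$. Hence $\chi(p')=\{\chi_O\}$ for all such $p'$.
\end{proof}

\subsection{Maps that are polynomial in one variable}
We close this section with another strengthening of \cite[Thm.~1.1]{fu}, which is needed in Section \ref{s5}.

\begin{prop}\label{onevar}
Let $M$ be a connected real analytic manifold and let
$$
f:M\times\R\to\R^m,\quad(x,t)\mapsto\sum_{j=0}^da_j(x)t^j,
$$
where the maps $a_j$ are analytic, $d\geq1$ and $a_d\not\equiv0$. Then $f(M\times\R)_\infty$ is non-empty and connected.
\end{prop}
\begin{proof}
If $a_d(x)\neq0$, then $f(x,t)\to[a_d(x)]$ as $t\to\infty$, so the set is non-empty. Fix a coloring of the image. By Lemma \ref{dir} these limits have a common color $i$. Let $R$ be given by Lemma \ref{key} for $\mathcal A_d$, and suppose $\|f(x,t)\|>R$. A small perturbation of $x$ keeps this inequality and the color of $f(x,t)$, so we may assume $a_d(x)\neq0$. By Lemma \ref{key} the point $f(x,t)$ has the color of $f(x,t')$ for $t'$ large, which is $i$.
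\end{proof}

\section{Number of components at infinity of a regular image of $\R^n$}\label{s4}

\subsection{Lower bounds}
The following is a variant in $n$ variables of \cite[Prop.~4.3]{fu}.

\begin{example}\label{lower}
For $n\geq2$ and $k\geq1$ let
$$
h:=\sum_{i=1}^{n-1}\prod_{j=1}^k(\x_i-j\x_n)^2,\qquad q:=1+h,\qquad f:\R^n\to\R^n,\ x\mapsto\frac{x}{q(x)}.
$$
Then $\deg(q)=2k$ and \emph{$f(\R^n)_\infty$ consists of $k^{n-1}$ points}.

Indeed, the real zero set of the form $h$ consists of the $k^{n-1}$ lines spanned by the vectors $(j_1,\ldots,j_{n-1},1)$ with $j_i\in\{1,\ldots,k\}$. On these lines $f$ is the identity. Conversely, if $\|f(x)\|\to\infty$ along a sequence, then $\|x\|\to\infty$ and $h(x)=o(\|x\|)$. Hence $h(x/\|x\|)\to0$, and $[f(x)]=[x]$ can only accumulate at the directions of those lines.
\end{example}

\begin{remark}\label{graph}
Let $A\subset\R^{n+1}$ be the graph of $1/q$, with $q$ as in Example \ref{lower}. It is a non-singular algebraic set diffeomorphic to $\R^n$, and $A_\infty\cong\R\PP^{n-1}$ is connected. However, the polynomial map $(x,y)\mapsto yx$ shows that $c(A)\geq k^{n-1}$. So the hypothesis of Theorem \ref{main2}(ii) cannot be dropped.
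\end{remark}

\subsection{Proof of Theorem \ref{main3}}
The bound is attained by Example \ref{lower} with $n=2$, and by the identity if $\deg(q)=0$. It remains to prove the inequality.

\begin{proof}[Proof of Theorem \ref{main3}]
Let $S:=f(\R^2)$ and assume that $f$ is not constant. As $q$ has no real zero, $\deg(q)$ is even. \emph{Invariant} will mean invariant under complex conjugation.

{\bf Step 1.} \emph{Resolution.} Let $\ell_\infty\subset\C\PP^2$ be the line at infinity. Blow up real points and pairs of conjugate points lying over $\ell_\infty\cup\{q=0\}$. We obtain $\sigma:Z\to\C\PP^2$ such that $f$ induces an invariant regular map $F:Z\to\C\PP^m$ and
$$
D:=\sigma^{-1}(\ell_\infty\cup\{q=0\})
$$
has simple normal crossings. The curve $P:=F^{-1}(\{x_0=0\})$ is contained in $D$. As $\R^2$ is dense in the compact surface $Z(\R)$, we have $S_\infty=F(P(\R))$.

Write $D=T\cup D'$, where $T:=\sigma^{-1}(\ell_\infty)$ and $D'$ is the union of the other irreducible components. By induction on the blow-ups, $T$ is a tree of non-singular rational curves. Each of these either has no real point, or is invariant with a circle as its real locus.

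The points of $T\cap D'$ correspond to the branches at infinity of $\{q=0\}$, so there are at most $\deg(q)$ of them. None of them is real. Otherwise the unique branch of $D'$ through it would be smooth and invariant, so it would contain a real arc, and $q$ would have real zeros. It follows that $D'$ has no real point.

{\bf Step 2.} \emph{The case $\dim F(Z)=2$.} Here $P$ is connected, since the preimage of a hyperplane under a morphism from an irreducible projective variety with image of dimension $\geq2$ is connected \cite[Thm.~3.3.3]{la}.

Let $K_1,\ldots,K_r$ be the connected components of $P\cap T$ that contain a real point. An isolated point of $P\cap T$ lies on $D'$, so each $K_i$ is an invariant subtree of $T$. Two invariant irreducible components of $K_i$ are joined in $K_i$ by a unique chain. Conjugation fixes the ends of this chain, so it fixes each of its members and the intersection point of any two consecutive ones. Thus $K_i(\R)$ is connected, and $b_0(S_\infty)\leq r$.

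Suppose $r\geq2$. As $P$ is connected, each $K_i$ meets $D'$. The invariant set $K_i\cap D'$ has no real point, so it has at least two points. Hence $2r\leq\deg(q)$.

{\bf Step 3.} \emph{The case $\dim F(Z)=1$.} Factor $F=\nu\circ h$ through the normalization $\nu:B\to F(Z)$. The curve $B$ is rational by L\"uroth's theorem and has real points, so $B\cong\PP^1$ over $\R$. The set $h(\R^2)$ is a connected subset of the circle $B(\R)$ and contains no pole of $\nu$. Its closure therefore contains at most two poles, so $S_\infty$ has at most two points. This settles the case $\deg(q)\geq4$.

Suppose that $\deg(q)\leq2$ and that there are two such poles, which we place at $0$ and $\infty$. The zeros and poles of $h$ then lie in $D$. As $q$ is constant or irreducible over $\R$, we get $h=cq^e$ with $c\in\R\setminus\{0\}$ and $e\in\Z$. But a polynomial of degree $\leq2$ without real zeros is bounded away from $0$. So $0$ and $\infty$ cannot both lie in the closure of $h(\R^2)$, a contradiction.
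\end{proof}

\begin{question}\label{quest}
Does Theorem \ref{main1} hold with a bound of the form $C_n((s+1)\delta)^{n-1}$?
\end{question}

By Example \ref{lower} the exponent cannot be smaller. Theorems \ref{main2}(ii) and \ref{main3} are evidence for a positive answer.

\section{Number of components at infinity of the image of a Lie group}\label{s5}

\begin{proof}[Proof of Theorem \ref{main4}]
As $f(G)$ is dense in $\pi Lv$, we may assume $G=L$ and $f(g)=\pi gv$. Fix a coloring of $S:=f(L)$. The minimality of $\dim V$ implies
\begin{equation}\label{minimal}
Lv\text{ spans }V\qquad\text{and}\qquad\bigcap_{g\in L}\ker(\pi g)=0.
\end{equation}

{\bf Step 1.} \emph{Reduction to the product of a compact group and a vector group.} Suppose that the Lie algebra $\mathfrak l$ of $L$ contains a nilpotent matrix $X\neq0$. By \eqref{minimal} there are $g,h\in L$ with $\pi gXhv\neq0$. For this $h$, Proposition \ref{onevar} applies to the map $(g,t)\mapsto f(ge^{tX}h)$, whose image is $S$. So $S_\infty$ is connected.

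Assume now that there is no such $X$. By Lie's theorem $[\mathfrak l,\operatorname{rad}\mathfrak l]$ consists of nilpotent matrices, so it is zero and $\mathfrak l$ is reductive. Its semisimple part contains no copy of $\mathfrak{sl}_2(\R)$, so it is compact. Thus $L$ has a bi-invariant metric. By \cite[Lem.~7.5]{mi} it is a product $L=K\times\exp(\mathfrak a)$ of a compact connected group $K$ and a vector group $\exp(\mathfrak a)\cong\mathfrak a$. The second factor is central.

{\bf Step 2.} \emph{For $C$ large there is a locally constant function $\chi$ from $\Omega:=\{X\in\mathfrak a:\|e^X\|>C\}$ to the set of colors such that each point $f(ke^X)$ of sufficiently large norm has color $\chi(X)$.}

Choose an open neighborhood $B$ of $1$ in $L$ such that each element of $B^{-1}B$ equals $e^Y$ for some $Y\in\mathfrak l$ with $\|Y\|\leq1$. By the Cayley--Hamilton theorem the paths $u\mapsto f(ge^{uY})$ with $g\in L$ and $\|Y\|\leq1$ lie in a single family $\mathcal E_{d,N}$. By Lemma \ref{key} there is $R$ such that, for each $g\in L$, the points of $f(gB)$ of norm $>R$ have a common color.

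Let us see when such points exist. By analyticity $Bv$ spans $V$. Hence there are constants $c_1,c_2>0$ such that, for $g=ke^X=e^Xk$,
$$
\sup_{b\in B}\|f(gb)\|\geq c_1\|\pi g\|\geq c_2\|\pi e^X\|.
$$
By \eqref{minimal} there are finitely many $h_i\in L$ with $\bigcap_i\ker(\pi h_i)=0$. As $e^X$ is central,
$$
\|e^X\|\leq c_3\max_i\|\pi h_ie^X\|=c_3\max_i\|\pi e^Xh_i\|\leq c_4\|\pi e^X\|.
$$
So for $C$ large the common color is defined for all $g\in K\exp(\Omega)$. It is locally constant in $g$ because $B$ is open. As $K$ is connected, it depends only on $X$, and we call it $\chi(X)$. Finally, if $\|f(ke^X)\|$ is large, so is $\|e^X\|$, and $f(ke^X)$ has color $\chi(X)$ because $1\in B$.

{\bf Step 3.} \emph{There are at most two colors.} Write $X=X_h+X_e+X_n$ for the decomposition of $X\in\mathfrak a$ into its hyperbolic, elliptic and nilpotent parts. These commute with $L$, and they depend linearly on $X$ because $\mathfrak a$ is commutative. The matrices $e^{X_e}$ lie in a compact group. We have an $L$-invariant decomposition $V=\bigoplus_\lambda V_\lambda$, indexed by finitely many linear forms $\lambda$ on $\mathfrak a$, where $X_h$ acts on $V_\lambda\neq0$ as the scalar $\lambda(X)$. If the zero form does not occur, put $V_0:=0$.

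The exponential is a polynomial bijection from nilpotent to unipotent matrices, with polynomial inverse. So $\|e^X|_{V_0}\|\to\infty$ if and only if $\|X_n|_{V_0}\|\to\infty$. Let $\Lambda$ be the finite set of all non-zero linear forms among the forms $\lambda$ and the matrix entries of $\pm X_n|_{V_0}$. For $\mu\in\Lambda$ we have $\|e^X\|\to\infty$ as $\mu(X)\to+\infty$. Hence for $C'$ large each half-space $H_\mu:=\{\mu>C'\}$ lies in $\Omega$, and $\chi$ is constant on it.

We claim that every color is taken on some $H_\mu$. Each color equals $\chi(X)$ for some $X$ with $\|e^X\|$ as large as we please. Then $\|e^X|_{V_\lambda}\|$ is large for some $\lambda$. If $\lambda=0$, then $X$ lies in some $H_\mu$. If $\lambda\neq0$, fix $Y\in\mathfrak a$ with $\lambda(Y)>0$. We have
$$
\|e^X|_{V_\lambda}\|\leq\|e^{X+tY}\|\,\|e^{-tY}|_{V_\lambda}\|,
$$
and the last factor is bounded for $t\geq0$. So the ray $X+tY$, $t\geq0$, stays in $\Omega$ and enters $H_\lambda$. This proves the claim.

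Two half-spaces $H_\mu$ and $H_{\mu'}$ meet unless $\mu'$ is a negative multiple of $\mu$. Consequently, if there is more than one color, then all forms of $\Lambda$ are multiples of a single form $\mu_0$, both signs occur, and there are exactly two colors.

{\bf Step 4.} \emph{If there are two colors, then $L$ is exceptional.} Suppose there is a non-zero $Y\in\ker\mu_0$. Then $Y_h=0$. The group $\exp(\R Y)$ is closed and not compact, so $Y_n\neq0$ and $\|e^{tY}\|\to\infty$. Let $J\subset\mathfrak a$ be a segment that joins two half-spaces of different colors. For $t$ large $J+tY$ lies in $\Omega$ and joins the same half-spaces, a contradiction.

Thus $\mathfrak a=\R X$ for some $X$, and $\|e^{tX}\|\to\infty$ for $t\to\pm\infty$. The two colors are $\chi(tX)$ and $\chi(-tX)$ for $t$ large. It remains to see that $X_h\neq0$.

Suppose $X_h=0$, and let $d\geq1$ be maximal with $X_n^d\neq0$. As $X_n$ commutes with $L$, by \eqref{minimal} there is $g\in L$ with $a:=\pi gX_n^dv\neq0$. Choose $t_j\to+\infty$ with $e^{t_jX_e}\to1$. Then
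$$
t_j^{-d}f(ge^{\pm t_jX})\longrightarrow\frac{(\pm1)^d}{d!}\,a.
$$
Both sequences $f(ge^{\pm t_jX})$ converge to $[a]$, so the two colors coincide, a contradiction.

{\bf Step 5.} \emph{The converse.} Let $L=K\times\exp(\R X)$ be exceptional. Let $\lambda_-$ and $\lambda_+$ be the least and the greatest real part of an eigenvalue of $X$. The growth at both ends gives $\lambda_-\leq0\leq\lambda_+$. They are not both zero, so $\lambda_-<\lambda_+$.

Each point of $L_\infty$ is a limit of matrices $ke^{tX}$ with $t\to+\infty$ or $t\to-\infty$. According to the sign, it is the class of an endomorphism that vanishes on all $V_\lambda$ with $\lambda\neq\lambda_+$, or on all $V_\lambda$ with $\lambda\neq\lambda_-$. So $L_\infty$ is contained in the union of two disjoint projective subspaces and meets both. The inclusion $L\hookrightarrow\End(V)$ is a representative map, so $b_0(L_\infty)=2$.
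\end{proof}

\end{document}
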